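\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\title[Intersecting families in very well-covered graphs]{The Holroyd--Talbot conjecture for Cohen--Macaulay very well-covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\mu(G)$ be the least size of a maximal independent set of a graph $G$. Holroyd and Talbot conjectured that, for $r\leq\mu(G)/2$, no intersecting family of independent $r$-sets of $G$ is larger than the largest star. We prove the conjecture in this exact range for every Cohen--Macaulay very well-covered graph, and show that only stars are extremal when $r<\mu(G)/2$. The class contains all Cohen--Macaulay bipartite graphs without isolated vertices and all whiskered graphs. The proof places the family in an isotropic subspace of an exterior power, enlarges this subspace as the edges of $G$ are removed, and splits the count into shifted Boolean pieces. We deduce an Erd\H{o}s--Ko--Rado theorem for partial solutions of $2$-CNF formulas. We also prove that ladders have the Erd\H{o}s--Ko--Rado property for every $r$.
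\end{abstract}
\maketitle

\section{Introduction}
All graphs in this paper are finite and simple. A family of sets is \emph{intersecting} if any two of its members have a common element. The \emph{$r$-star} of a graph $G$ at a vertex $v$ is the family of all independent $r$-sets containing $v$. The graph is \emph{$r$-EKR} if some $r$-star has maximum size among the intersecting families of independent $r$-sets, and \emph{strictly $r$-EKR} if every such family of maximum size is an $r$-star. Write $\mu(G)$ for the least size of a maximal independent set. Holroyd and Talbot \cite{HolroydTalbot} conjectured that $G$ is $r$-EKR whenever
\[
1\leq r\leq\mu(G)/2,
\]
and strictly $r$-EKR whenever $2<r<\mu(G)/2$. For graphs without edges this is the Erd\H{o}s--Ko--Rado theorem. Here we prove the conjecture for the Cohen--Macaulay very well-covered graphs.

Borg \cite{Borg} proved the conclusion for all graphs when $\mu(G)$ exceeds a cubic function of $r$, and Kupavskii \cite{Kupavskii} lowered this bound to a nearly linear one. Chang, Liu, and Liu \cite{ChangLiuLiu} recently proved Chv\'atal's conjecture, which is the analogous statement for all sets of a hereditary family; see also \cite{EllisFilmusFriedgut}. Their theorem does not give the bound for sets of one fixed size. The exact range is known for several special classes, among them disjoint unions of complete graphs and powers of paths \cite{HolroydSpencerTalbot}, and powers of cycles \cite{Talbot}. The results of Borg and Holroyd \cite{BorgHolroyd}, of Hurlbert and Kamat \cite{HurlbertKamat} on chordal graphs, and of Woodroofe \cite{Woodroofe} on sequentially Cohen--Macaulay graphs assume an isolated vertex. Such a vertex is always the center of a largest star, whereas in general this center is hard to locate.

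A graph is \emph{well-covered} if its maximal independent sets all have the same size. It is \emph{very well-covered} if, in addition, it has no isolated vertices and this size is half the number of vertices. The basic example is the whiskered graph $w(H)$, formed by adding a pendant edge at each vertex of a graph $H$. De Silva, Dionne, Dunkelberg, and Harris \cite{DeSilva} studied the conjecture for very well-covered graphs. They proved it for $w(H)$ when $H$ is complete, and located the largest star when $H$ is a path.

Two distinct vertices are \emph{twins} if they have the same neighbors. A very well-covered graph is Cohen--Macaulay if and only if it has no twins (see Section~\ref{sec:applications}), and the latter condition is the only one we use. Such a graph has a perfect matching $K_1,\ldots,K_n$ with $n=\mu(G)$. For $S\subseteq[n]=\{1,\ldots,n\}$, put $K_S=\bigcup_{i\in S}K_i$. We write $N(X)$ for the set of all vertices having a neighbor in $X$, and $N[v]=N(v)\cup\{v\}$.

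Theorem~\ref{thm:main}, our main result, states that a very well-covered graph without twins is $r$-EKR for $r\leq n/2$ and strictly $r$-EKR for $r<n/2$. In the critical case $n=2r$, we attach to each intersecting family $\F$ nonnegative weights $\lambda_T$ on the nonempty sets of vertices, of total at most one, such that
\[
|\F|\leq\sum_{S}\binom{2r-|S|-1}{r-|S|-1}\sum_{T\cap N(K_S)=\varnothing}\lambda_T.
\]
Here $S$ runs over the sets for which the edges $K_i$, $i\in S$, form an induced matching. The coefficient of $\lambda_{\{v\}}$ on the right is exactly the size of the $r$-star at $v$, and the coefficient of $\lambda_T$ decreases as $T$ grows. We therefore never need to locate a largest star.

The use of generic vectors in an exterior algebra goes back to Lov\'asz \cite{LovaszFlats}, and self-annihilating subspaces were studied in \cite{ScottWilmer,WoodroofeGroups}. The weights $\lambda_T$ come from a matrix-valued counterpart of the antipodal function used in \cite{ChangLiuLiu,EllisFilmusFriedgut}. The sum over $S$ comes from repeated splitting at a leaf, which Hoa \cite[Theorem~3.1]{Hoa} used to decompose the algebra of a whiskered graph into shifted Boolean modules. Proposition~\ref{prop:saturation} is the step that makes this splitting compatible with the weights.

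We do not prove the conjecture for all graphs, and our argument does not cover very well-covered graphs with twins. It does cover all Cohen--Macaulay bipartite graphs without isolated vertices and all connected well-covered graphs of girth at least six (Corollary~\ref{cor:classes}). It also gives an intersection theorem for partial solutions of $2$-CNF formulas (Corollary~\ref{cor:cnf}). By a separate elementary argument, we show that ladders are $r$-EKR for every $r$ (Theorem~\ref{thm:ladder}). Hurlbert and Kamat \cite{HurlbertKamat} proved this for $r=3$ and left the larger values open.

The linear algebra is developed in Section~\ref{sec:isotropic}, and the main theorem is proved in Section~\ref{sec:main}. Its consequences are collected in Section~\ref{sec:applications}, and Section~\ref{sec:ladders} deals with ladders.

\section{Isotropic subspaces and dimension bounds}\label{sec:isotropic}
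Fix $r\geq1$. Put $\Lambda=\bigwedge^r\CC^{2r}$ and
\[
b_j=\binom{2r-j-1}{r-j-1}\quad(0\leq j<r),\qquad b_j=0\quad(j\geq r).
\]
The space $\Lambda$ has dimension $2b_0$, with standard basis $e_A$ indexed by the $r$-subsets $A$ of $[2r]$. The wedge product is a perfect pairing $\Lambda\times\Lambda\to\CC$, and $X^\perp$ denotes the annihilator of a subspace $X$ under this pairing. We call $X$ \emph{isotropic} if $X\subseteq X^\perp$. In that case $\dim X\leq b_0$. For vectors $w_1,\ldots,w_j$, let $\Lambda[w_1,\ldots,w_j]$ be the space of multiples of $w_1\wedge\cdots\wedge w_j$ in $\Lambda$. It is zero if $j>r$.

We need Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem~13.31]{LovaszBook}: if a family consists of $\binom xr$ sets of size $r$, where $x\geq r$ is real, then for $0\leq s\leq r$ at least $\binom xs$ sets of size $s$ are contained in its members.

\begin{lemma}\label{lem:section}
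Let $X\subseteq\Lambda$ be a subspace with $\dim X\leq b_0$, and let $0\leq j\leq2r$. For general $w_1,\ldots,w_j\in\CC^{2r}$,
\[
\dim\bigl(X\cap\Lambda[w_1,\ldots,w_j]\bigr)\leq\frac{b_j}{b_0}\dim X.
\]
\end{lemma}
\begin{proof}
Let $\kappa$ be the left side, which is the minimum over all linearly independent $w_1,\ldots,w_j$. We may assume that $\kappa\geq1$, so that $j\leq r$. Consider the subspaces of dimension $\dim X$ that meet every such $\Lambda[w_1,\ldots,w_j]$ in dimension at least $\kappa$. They form a nonempty closed $\mathrm{GL}_{2r}$-stable subset of a Grassmannian. By Borel's fixed point theorem, used as in \cite{WoodroofeGroups}, one of them is fixed by the invertible upper triangular matrices. It is spanned by the $e_A$ with $A$ in a family $\Sigma$ that is closed under replacing an element of a set by a smaller element outside the set.

Let $R$ consist of the last $j$ elements of $[2r]$. Choose $\kappa$ members of $\Sigma$ that contain $R$, and let $\mathcal D$ be the family of their complements. If $D\in\mathcal D$, then the complement of any $r$-subset of $D\cup R$ belongs to $\Sigma$, because it arises from $[2r]\setminus D$ by replacing elements of $R$ by smaller ones. Write $\kappa=\binom xr$ with $x\geq r$. Counting these $r$-subsets according to their intersection with $R$ gives
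\[
\binom{2r-1}{r}\geq\dim X=|\Sigma|\geq\sum_{i=0}^j\binom ji\binom x{r-i}=\binom{x+j}r.
\]
Hence $r\leq x\leq2r-1-j$. The ratio $\binom xr/\binom{x+j}r=\prod_{i=0}^{r-1}\frac{x-i}{x+j-i}$ is nondecreasing in $x$, so $\kappa/\dim X\leq\binom{2r-1-j}r/\binom{2r-1}r=b_j/b_0$.
\end{proof}

Now let $V$ be a finite set. Take vectors $\xi_v$ $(v\in V)$ and $\eta_1,\ldots,\eta_{2r}$ of length $2r$ whose coordinates are independent indeterminates. Let $\KK$ be the field they generate over $\CC$, and put $\Lambda_\KK=\KK\otimes\Lambda$. For $C\subseteq V$, write $\xi|_C=(\xi_v)_{v\in C}$ and let $\KK_C$ be the subfield generated over $\CC$ by the coordinates of these vectors. For an $r$-set $A\subseteq V$, put $\xi_A=\bigwedge_{v\in A}\xi_v$, with the factors in any fixed order.

We view elements of $\Lambda_\KK$ as rational maps to $\Lambda$. The group $\mathrm{GL}_{2r}(\CC)$ acts on them semilinearly by
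\[
(g\cdot f)(\xi,\eta)=g\,f(g^{-1}\xi,g^{-1}\eta),
\]
and it fixes each $\xi_A$.

\begin{definition}
A $\KK$-subspace $X\subseteq\Lambda_\KK$ is \emph{invariant} if it is stable under this action. It is \emph{defined over} $C\subseteq V$ if it is spanned by vectors with coordinates in $\KK_C$, or equivalently, if it is cut out by linear equations with coefficients in $\KK_C$.
\end{definition}

The subspaces defined over $C$ are closed under sums, intersections, and annihilators. Thus every subspace $X$ contains a largest subspace $X_C$ defined over $C$, and lies in a smallest subspace $X^C$ defined over $C$. The group action preserves the property of being defined over $C$, so $X_C$ and $X^C$ are invariant if $X$ is.

If $X$ is defined over $V$, specializing a basis gives a subspace $X(\xi)\subseteq\Lambda$ of the same dimension for $\xi$ in a dense Zariski open set. Specialization at a general point respects inclusions, intersections, and annihilators.

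\begin{lemma}\label{lem:descent}
If $X\subseteq Y$, where $X$ is defined over $C$ and $Y$ is defined over $D$, then $X^{C\cap D}\subseteq Y$.
\end{lemma}
\begin{proof}
Choose a basis of $X$ whose coordinates are polynomials in $\xi|_C$, and expand each basis vector in the monomials in $\xi|_{C\setminus D}$. The coefficient vectors span a subspace that contains $X$ and is defined over $C\cap D$. These monomials are linearly independent over $\KK_D$. Hence each coefficient vector satisfies the equations of $Y$.
\end{proof}

For a fixed subspace $M\subseteq\Lambda_\KK$, sets $B\subseteq C\subseteq V$, and $0\leq j\leq2r$, put
\[
\kappa(B,j;C)=\dim_\KK\bigl(M_C\cap\Lambda_\KK[\xi|_B,\eta_1,\ldots,\eta_j]\bigr).
\]
The next theorem bounds all the numbers $\kappa(\varnothing,j;C)$ by one system of weights. Its proof uses the Hoeffding decomposition \cite{EfronStein}. This writes a square-integrable function $H$ of independent random variables $(\xi_v)_{v\in V}$, with values in a Euclidean space, as an orthogonal sum $\sum_{T\subseteq V}H_T$ such that $\EE(H\mid\xi|_C)=\sum_{T\subseteq C}H_T$ for every $C$.

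\begin{theorem}\label{thm:weights}
Let $M\subseteq\Lambda_\KK$ be invariant, isotropic, and defined over $V$. There are numbers $\lambda_T\geq0$ $(T\subseteq V)$, with $\lambda_\varnothing=0$ and $\sum_T\lambda_T\leq1$, that have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $C\subseteq V$ and $0\leq j\leq2r$, we have $\kappa(\varnothing,j;C)\leq b_j\sum_{T\subseteq C}\lambda_T$.
\item Suppose that $\sum_T\lambda_T=1$, and that $V$ is partitioned into blocks so that each $T$ with $\lambda_T>0$ lies in a block. Then there is a block $K$ such that $A\cap A'\cap K\neq\varnothing$ for all $r$-sets $A,A'$ with $\xi_A,\xi_{A'}\in M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let the $\xi_v$ be independent standard complex Gaussian vectors, and give $\Lambda$ its standard Hermitian inner product. Let $P_C$ be the orthogonal projection onto $M_C(\xi)$, and let $Q_C$ be the orthogonal projection with kernel $M_C(\xi)^\perp$. Almost surely, both have rank $\dim M_C$, and their ranges are orthogonal because $M_C$ is isotropic. They depend only on $\xi|_C$, and their ranges lie in those of $P_V$ and $Q_V$, respectively.

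Put $R_C=P_C-Q_C$ and $H=R_V$. On random Hermitian operators we use the inner product $\langle X,Y\rangle=\EE\tr(XY)/(2b_0)$. The preceding remarks give
\[
\langle H,R_C\rangle=\|R_C\|^2=\dim M_C/b_0.
\]
Set $\lambda_T=\|H_T\|^2$, so that $\sum_T\lambda_T=\dim M/b_0\leq1$. Since $M$ is invariant, $H(g\xi)=gH(\xi)g^{-1}$ almost surely for every unitary $g$. Thus $\EE H$ commutes with the irreducible action of $\mathrm U(2r)$ on $\Lambda$. It has trace zero, so Schur's lemma gives $\EE H=0$, that is, $\lambda_\varnothing=0$.

(i) We have $\langle H,R_C\rangle=\langle\EE(H\mid\xi|_C),R_C\rangle$. The Cauchy--Schwarz inequality therefore yields
\[
\dim M_C/b_0\leq\|\EE(H\mid\xi|_C)\|^2=\sum_{T\subseteq C}\lambda_T.
\]
Now apply Lemma~\ref{lem:section} to $M_C(\xi)$ for a general $\xi$.

(ii) Here $\dim M=b_0$, so $H^2$ is the identity. Let $H_i$ be the conditional expectation of $H$ given the vectors of the $i$-th block. The $H_i$ are bounded, independent, and of mean zero, and $H=\sum_iH_i$ by hypothesis. For $i\neq k$, the operator $H_iH_k+H_kH_i$ is the component of $H^2$ indexed by $\{i,k\}$ in the Hoeffding decomposition with respect to the blocks. It therefore vanishes almost surely. Let $\mathcal M_i$ be the complex span of the support of the distribution of $H_i$. By independence, every element of $\mathcal M_i$ anticommutes with every element of $\mathcal M_k$. Each $\mathcal M_i$ is stable under conjugation by $\mathrm U(2r)$.

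Suppose that $0\neq X\in\mathcal M_i$. Then $w^*Xw\neq0$ for some $w=w_1\wedge\cdots\wedge w_r$, since otherwise polarization in each factor would give $X=0$. After conjugating $X$, we may take $w=e_{[r]}$. Averaging over the diagonal unitary matrices shows that the diagonal part of $X$ lies in $\mathcal M_i$. So every nonzero $\mathcal M_i$ contains a diagonal matrix with a nonzero entry at $e_{[r]}$. Two such matrices cannot anticommute. Hence $H=H_i$ for a single block $K$.

The space $M(\xi)$ is the $1$-eigenspace of $H$, so it is almost surely a function of $\xi|_K$. Let $\xi'$ agree with $\xi$ on $K$ and be sampled independently elsewhere. Then $M(\xi')=M(\xi)$, and so $\xi_A\wedge\xi'_{A'}=0$, almost surely. If $A\cap A'\cap K$ were empty, this would be the wedge product of $2r$ independent Gaussian vectors, which is almost surely nonzero.
\end{proof}

In general, $M_{C_1}\cap M_{C_2}$ is larger than $M_{C_1\cap C_2}$. For a family of independent sets, we can choose $M$ so that equality holds in the cases we need.

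\begin{proposition}\label{prop:saturation}
Let $G_1,\ldots,G_n$ be graphs on $V$ with $E(G_1)\supseteq\cdots\supseteq E(G_n)$, and let $\F$ be an intersecting family of independent $r$-sets of $G_1$. There is an invariant isotropic subspace $M\subseteq\Lambda_\KK$, defined over $V$ and containing $\xi_A$ for every $A\in\F$, with the following property. If $C_1$ and $C_2$ are independent in some $G_k$, and every vertex of $C_1\setminus C_2$ is adjacent in $G_k$ to every vertex of $C_2\setminus C_1$, then
\begin{equation}\label{eq:meet}
M_{C_1}\cap M_{C_2}=M_{C_1\cap C_2}.
\end{equation}
\end{proposition}
\begin{proof}
Call a subspace \emph{$k$-admissible} if it is invariant, isotropic, and a sum of subspaces defined over independent sets of $G_k$. Let $M^{(0)}$ be the span of the $\xi_A$ with $A\in\F$. It is $1$-admissible because $\F$ is intersecting. A $k$-admissible subspace is also $(k+1)$-admissible. So, for $k=1,\ldots,n$, we may choose a maximal $k$-admissible subspace $M^{(k)}$ containing $M^{(k-1)}$. Put $M=M^{(n)}$.

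If $D$ is independent in $G_k$, then $M^{(k)}+M_D\subseteq M$ is $k$-admissible. Maximality gives
\begin{equation}\label{eq:stage}
M^{(k)}=\sum_{D\text{ independent in }G_k}M_D.
\end{equation}
Let $C_1,C_2$ be as in the statement, and put
\[
C_0=C_1\cap C_2,\qquad W_i=(M_{C_i})^{C_0},\qquad W=W_1\cap W_2.
\]
The space $W$ is invariant, is defined over $C_0$, and contains $M_{C_1}\cap M_{C_2}$.

Let $D$ be independent in $G_k$. It cannot meet both $C_1\setminus C_2$ and $C_2\setminus C_1$, so $C_i\cap D\subseteq C_0$ for some $i\in\{1,2\}$. Since $M_{C_i}\subseteq(M_D)^\perp$, Lemma~\ref{lem:descent} gives
\[
W\subseteq W_i\subseteq(M_{C_i})^{C_i\cap D}\subseteq(M_D)^\perp.
\]
By \eqref{eq:stage}, it follows that $M^{(k)}\subseteq W^\perp$. In particular, $W^\perp$ contains $M_{C_1}$. As $W^\perp$ is defined over $C_0$, it contains $W_1$, and hence $W$. Thus $M^{(k)}+W$ is isotropic, and therefore $k$-admissible. By maximality, $W\subseteq M$, so $W\subseteq M_{C_0}$. This proves one inclusion in \eqref{eq:meet}, and the other is clear.
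\end{proof}

\section{Intersecting families in very well-covered graphs}\label{sec:main}
In this section, $G$ is a very well-covered graph without twins, $V$ is its vertex set, and $n=\mu(G)=|V|/2$. Every very well-covered graph has a perfect matching \cite{Favaron}. Fix one, call its edges \emph{pairs}, and write $\bar u$ for the partner of a vertex $u$. Every maximal independent set has $n$ elements and so meets every pair.

\begin{lemma}\label{lem:structure}
The graph $G$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v$ is adjacent to $\bar u$, then $N(u)\subseteq N(v)$. In particular, $v$ is not adjacent to $u$.
\item The pairs can be labeled $K_i=\{x_i,y_i\}$, $1\leq i\leq n$, so that $y_i$ has no neighbor in $K_1\cup\cdots\cup K_{i-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $z\in N(u)\setminus N(v)$. Then $\{v,z\}$ is independent, and a maximal independent set containing it misses $\{u,\bar u\}$. This is impossible.

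(ii) Let $W$ be a nonempty union of pairs, and choose $y\in W$ with $N(y)$ minimal under inclusion. If $y$ is adjacent to $w\in W$, then $N(\bar w)\subseteq N(y)$ by (i). Minimality gives $N(\bar w)=N(y)$, so $\bar w=y$ because there are no twins. Thus $\bar y$ is the only neighbor of $y$ in $W$. Starting with $W=V$, we take $\{\bar y,y\}$ as the last pair, remove it, and repeat.
\end{proof}

We fix such a labeling for the rest of the section.

\begin{definition}
A set $U\subseteq V$ is \emph{closed} if every $u\in U$ with $\bar u\notin U$ is isolated in $G[U]$. Its \emph{rank} $\rk U$ is the number of pairs that it meets. Let $\cS(U)$ be the collection of sets $S\subseteq[n]$ such that $K_S\subseteq U$ and the only edges of $G[K_S]$ are pairs. For $S\in\cS(U)$, put $U_S=U\setminus N(K_S)$.
\end{definition}

Every union of pairs is closed. Note also that $K_S\subseteq N(K_S)$.

\begin{lemma}\label{lem:split}
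Let $U$ be closed.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $v\in U$, the set $U\setminus N[v]$ is closed of rank $\rk U-1$, and
\[
\cS(U\setminus N[v])=\{S\in\cS(U):v\in U_S\}.
\]
\item Suppose that $U$ contains a pair, and let $k$ be the largest index with $K_k\subseteq U$. Put $U'=U\setminus\{x_k\}$ and $U''=U\setminus N[x_k]$. Then $x_k$ is the only neighbor of $y_k$ in $U$, the set $U'$ is closed of rank $\rk U$, and every edge of $G[U']$ lies in $K_1\cup\cdots\cup K_{k-1}$. Moreover,
\begin{equation}\label{eq:split}
\begin{aligned}
\cS(U'')&=\{S\in\cS(U'):x_k\notin N(K_S)\},\\
\cS(U)&=\cS(U')\sqcup\{S\cup\{k\}:S\in\cS(U'')\}.
\end{aligned}
\end{equation}
\item If $\rk U=2r$ and $v\in V$, then the number of independent $r$-subsets of $U$ containing $v$ is
\[
\sum_{S\in\cS(U),\ v\in U_S}b_{|S|}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The pair of $v$ is removed entirely. An isolated vertex of $G[U]$ other than $v$ survives and stays isolated. If another pair $\{u,\bar u\}\subseteq U$ loses $\bar u$, then $u$ survives and becomes isolated, by Lemma~\ref{lem:structure}(i). This gives the first assertion. The second holds because $K_S\cap N[v]=\varnothing$ if and only if $v\notin N(K_S)$.

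(ii) Since $U$ is closed, both ends of any edge of $G[U]$ belong to pairs contained in $U$, and these have index at most $k$. By Lemma~\ref{lem:structure}(ii), $x_k$ is then the only neighbor of $y_k$ in $U$. The remaining assertions follow from the definitions.

(iii) Let $I(U;t)=\sum_At^{|A|}$, summed over the independent subsets $A$ of $U$. We claim that every closed $U$ satisfies
\begin{equation}\label{eq:boolean}
I(U;t)=\sum_{S\in\cS(U)}t^{|S|}(1+t)^{\rk U-|S|}.
\end{equation}
If $U$ contains no pair, then it is an independent set of size $\rk U$, and the claim is clear. Otherwise $I(U;t)=I(U';t)+tI(U'';t)$, and the claim follows from \eqref{eq:split} by induction. For $v\in U$, apply \eqref{eq:boolean} to $U\setminus N[v]$, use (i), and take the coefficient of $t^{r-1}$. For $v\notin U$, both quantities in (iii) are zero.
\end{proof}

For a whiskered graph and $U=V$, the terms of \eqref{eq:boolean} are the Hilbert series of the summands in \cite[Theorem~3.1]{Hoa}. We now carry an intersecting family through the same splitting.

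Let $\F$ be an intersecting family of independent $r$-sets of $G$. Let $G_k$ be obtained from $G$ by deleting all edges that lie in $K_1\cup\cdots\cup K_{k-1}$. Let $M$ be the subspace given by Proposition~\ref{prop:saturation} for these graphs, and define $\kappa$ using $M$.

\begin{proposition}\label{prop:count}
Let $U$ be closed, and let $B\subseteq V\setminus U$ be an independent set with no neighbor in $U$. Suppose that $|B|+\rk U=2r$. Then
\[
\bigl|\{A\in\F:B\subseteq A\subseteq B\cup U\}\bigr|\leq\sum_{S\in\cS(U)}\kappa(B,|S|;B\cup U_S).
\]
\end{proposition}
\begin{proof}
Denote the left side by $f(B,U)$. We use induction on the number of pairs contained in $U$. If there are none, then $|B\cup U|=2r$, and the vectors $\xi_v$ with $v\in B\cup U$ form a basis of $\KK^{2r}$. The elements $\xi_A$ counted by $f(B,U)$ are then linearly independent and lie in $M_{B\cup U}\cap\Lambda_\KK[\xi|_B]$. Hence $f(B,U)\leq\kappa(B,0;B\cup U)$.

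Otherwise, take $k$, $U'$, and $U''$ as in Lemma~\ref{lem:split}(ii), and write $x=x_k$ and $B'=B\cup\{x\}$. Separating the members of $\F$ according to whether they contain $x$, we get $f(B,U)=f(B,U')+f(B',U'')$. The induction hypothesis applies to both terms, so
\begin{equation}\label{eq:two}
f(B,U)\leq\sum_{S\in\cS(U')}\kappa(B,|S|;B\cup U'_S)+\sum_{S\in\cS(U'')}\kappa(B',|S|;B'\cup U''_S).
\end{equation}
If $S\in\cS(U')\setminus\cS(U'')$, then $x\in N(K_S)$ and $U'_S=U_S$. The corresponding term already has the required form.

Now let $S\in\cS(U'')$, and put
\[
j=|S|,\qquad C_1=B\cup U'_S,\qquad C_2=B'\cup U''_S.
\]
We have $x\in U_S$ and $U''_S=U'_S\setminus N(x)$. Also $U''_S=U_{S\cup\{k\}}$, because $x$ is the only neighbor of $y_k$ in $U$. Therefore
\[
C_1\cup C_2=B\cup U_S,\qquad C_1\cap C_2=B\cup U_{S\cup\{k\}}.
\]
Every edge of $G[C_1]$ or $G[C_2]$ is an edge of $G[U']$, so $C_1$ and $C_2$ are independent in $G_k$. Moreover, $C_2\setminus C_1=\{x\}$ and $C_1\setminus C_2\subseteq N(x)$, and all edges of $G$ at $x$ belong to $G_k$. Hence \eqref{eq:meet} holds.

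Consider the subspaces
\[
X_1=M_{C_1}\cap\Lambda_\KK[\xi|_B,\eta_1,\ldots,\eta_j],\qquad
X_2=M_{C_2}\cap\Lambda_\KK[\xi|_B,\eta_1,\ldots,\eta_j,\xi_x].
\]
Their sum lies in $M_{C_1\cup C_2}\cap\Lambda_\KK[\xi|_B,\eta_1,\ldots,\eta_j]$. By \eqref{eq:meet},
\[
X_1\cap X_2=M_{C_1\cap C_2}\cap\Lambda_\KK[\xi|_B,\eta_1,\ldots,\eta_j,\xi_x].
\]
Since $x\notin C_1\cap C_2$, the automorphism of $\KK$ that exchanges $\xi_x$ and $\eta_{j+1}$ preserves $M_{C_1\cap C_2}$. Thus $\dim(X_1\cap X_2)=\kappa(B,j+1;C_1\cap C_2)$. The identity $\dim X_1+\dim X_2=\dim(X_1+X_2)+\dim(X_1\cap X_2)$ now gives
\[
\kappa(B,j;C_1)+\kappa(B',j;C_2)\leq\kappa(B,j;B\cup U_S)+\kappa(B,j+1;B\cup U_{S\cup\{k\}}).
\]
Substituting this into \eqref{eq:two} and using \eqref{eq:split} completes the induction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a very well-covered graph without twins. Then $G$ is $r$-EKR for $1\leq r\leq\mu(G)/2$, and strictly $r$-EKR for $1\leq r<\mu(G)/2$.
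\end{theorem}
\begin{proof}
Keep the notation above, and let $\lambda_T$ be the weights of $M$ from Theorem~\ref{thm:weights}. Let $d_v$ be the size of the $r$-star at $v$, and put $d=\max_vd_v$ and $c=\binom{n-r}{r}$. Below, $J$ runs over the $2r$-subsets of $[n]$. Each $K_J$ is closed of rank $2r$.

An independent $r$-set meets exactly $r$ pairs, so it lies in $K_J$ for exactly $c$ choices of $J$. Apply Proposition~\ref{prop:count} with $B=\varnothing$ and $U=K_J$, sum over $J$, and use Theorem~\ref{thm:weights}(i). This gives
\begin{equation}\label{eq:final}
c|\F|\leq\sum_{T\neq\varnothing}\lambda_Ta(T),\qquad\text{where}\quad
a(T)=\sum_J\ \sum_{\substack{S\in\cS(K_J)\\T\subseteq K_J\setminus N(K_S)}}b_{|S|}.
\end{equation}
By Lemma~\ref{lem:split}(iii), we have $a(\{v\})=cd_v$. If $v\in T$, then $a(T)\leq a(\{v\})\leq cd$. Since $\sum_T\lambda_T\leq1$, we conclude that $|\F|\leq d$.

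Suppose now that $n>2r$ and $|\F|=d$. Then \eqref{eq:final} forces $\sum_T\lambda_T=1$, and $a(T)=cd$ whenever $\lambda_T>0$. Let $T$ contain vertices $u$ and $v$ from different pairs. Since $n>2r$, some $K_J$ contains $u$ but not $v$. This $J$, together with $S=\varnothing$, contributes $b_0>0$ to $a(\{u\})$ and nothing to $a(T)$. Hence $a(T)<cd$, and so $\lambda_T=0$.

By Theorem~\ref{thm:weights}(ii), there is now a pair $K_i$ in which any two members of $\F$ meet. An independent set contains at most one vertex of $K_i$, so all members of $\F$ contain the same vertex. As $|\F|=d$, the family is an $r$-star.
\end{proof}

\section{Applications to Cohen--Macaulay graphs and signed sets}\label{sec:applications}
A graph is \emph{Cohen--Macaulay} if the quotient of the polynomial ring by its edge ideal is a Cohen--Macaulay ring. By Crupi, Rinaldo, and Terai \cite{CrupiRinaldoTerai}, a very well-covered graph is Cohen--Macaulay if and only if its perfect matching is unique. This is equivalent to the absence of twins. Indeed, twins can exchange partners, while the labeling in Lemma~\ref{lem:structure}(ii) forces the pairs $K_n,\ldots,K_1$ in turn.

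\begin{corollary}\label{cor:classes}
The Holroyd--Talbot conjecture, including its strict form, holds for the following graphs:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Cohen--Macaulay very well-covered graphs;
\item Cohen--Macaulay bipartite graphs without isolated vertices;
\item whiskered graphs;
\item connected well-covered graphs of girth at least six, including all well-covered trees.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) restates Theorem~\ref{thm:main}. A Cohen--Macaulay graph is well-covered. In a bipartite graph without isolated vertices, both color classes are maximal independent sets. Hence the graphs in (ii) are very well-covered. A whiskered graph is very well-covered, and its pendant edges force its perfect matching. This gives (iii). By \cite{FinbowHartnellNowakowski}, a graph in (iv) is whiskered unless it is a single vertex or a $7$-cycle. These two graphs have $\mu\leq3$, and the case $r=1$ is trivial.
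\end{proof}

A \emph{signed $r$-set} on $n$ Boolean variables is a set of $r$ literals on distinct variables. Intersecting families of unrestricted signed sets were studied in \cite{BollobasLeader}. Theorem~\ref{thm:main} allows us to impose clauses. A \emph{partial solution} of a formula is a signed set whose literals all hold in some satisfying assignment.

\begin{corollary}\label{cor:cnf}
Let $\varphi$ be a $2$-CNF formula in $n$ variables. Suppose that every literal holds in some solution, and that no two distinct literals hold in exactly the same solutions. For $1\leq r\leq n/2$, there is a largest intersecting family of partial solutions of size $r$ whose members share a literal. For $r<n/2$, every largest family has this form.
\end{corollary}
\begin{proof}
Let $G$ be the graph on the $2n$ literals in which two literals are adjacent if no solution satisfies both. Partial solutions are independent in $G$. We prove the converse by induction on the size of an independent set $A$, the case $|A|\leq2$ being clear. If $|A|\geq3$, choose distinct $u_1,u_2,u_3\in A$ and, for each $i$, a solution satisfying $A\setminus\{u_i\}$. The coordinatewise majority of three solutions of a $2$-CNF formula is again a solution, and here it satisfies $A$.

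It follows that $G$ is very well-covered. If $N(u)=N(v)$, then $v$ is adjacent to the negation of $u$ and $u$ to the negation of $v$. So $u$ and $v$ hold in the same solutions, and $u=v$. Theorem~\ref{thm:main} therefore applies.
\end{proof}

For example, the hypotheses hold for the formula whose solutions are the order-preserving maps $P\to\{0,1\}$, where $P$ is any poset on $n$ elements. Its partial solutions of size $r$ are the order-preserving maps from $r$-subsets of $P$ to $\{0,1\}$.

\section{Ladders}\label{sec:ladders}
The \emph{ladder} $L_n$ is the Cartesian product of a path on $n$ vertices with an edge. We label its vertices $i^+$ and $i^-$ for $1\leq i\leq n$, so that the edges are $i^+i^-$ and $i^\epsilon(i+1)^{-\epsilon}$. For $n\geq3$ it is not well-covered, so Theorem~\ref{thm:main} does not apply. We use instead a signed version of Talbot's contraction argument \cite{Talbot}, which needs no restriction on $r$.

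\begin{theorem}\label{thm:ladder}
The ladder $L_n$ is $r$-EKR for all $n,r\geq1$, and the $r$-star at $1^+$ is a largest intersecting family.
\end{theorem}
\begin{proof}
Let $s(n,r)$ be the size of this star, and let $\F$ be an intersecting family of independent $r$-sets. We prove that $|\F|\leq s(n,r)$ by induction on $n$. The cases $r=1$ and $r>n$ are trivial, and the two independent $2$-sets of $L_2$ are disjoint. So assume that $n\geq3$ and $r\geq2$.

For each sign $\epsilon$, let $\mathcal B_\epsilon$ consist of the sets $R\subseteq V(L_{n-2})$ such that $R\cup\{n^\epsilon\}\in\F$ and
\begin{equation}\label{eq:blocked}
R\cup\{(n-1)^\epsilon\}\in\F\qquad\text{or}\qquad(n-2)^{-\epsilon}\in R.
\end{equation}
Let $\mathcal D$ consist of the members of $\F$ that contain both $(n-1)^\epsilon$ and $n^\epsilon$ for some $\epsilon$. Let $\F_0$ be what remains of $\F$ after removing $\mathcal D$ and the sets $R\cup\{n^\epsilon\}$ with $R\in\mathcal B_\epsilon$. Let $\pi$ send $n^\epsilon$ to $(n-1)^\epsilon$ and fix the other vertices. Put
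\[
\F_1=\pi(\F_0),\qquad\F_2=\mathcal B_+\cup\mathcal B_-,\qquad\F_3=\pi(\mathcal D)\sqcup(\mathcal B_+\cap\mathcal B_-).
\]
The map $\pi$ is injective on $\mathcal D$. By \eqref{eq:blocked}, it is also injective on $\F_0$ and sends its members to independent $r$-sets of $L_{n-1}$. Hence $|\F|=|\F_1|+|\F_2|+|\F_3|$. The families $\F_2$ and $\F_3$ consist of independent $(r-1)$-sets of $L_{n-2}$ and $L_{n-1}$, respectively.

We check that all three families are intersecting. This is clear for $\F_1$ and for $\pi(\mathcal D)$. Let $R\in\mathcal B_\epsilon$ and $R'\in\mathcal B_{\epsilon'}$. If $\epsilon\neq\epsilon'$, then $R\cup\{n^\epsilon\}$ and $R'\cup\{n^{\epsilon'}\}$ can meet only in $R\cap R'$. If $\epsilon=\epsilon'$ and one of the sets, say $R$, satisfies the first condition in \eqref{eq:blocked}, the same applies to $R\cup\{(n-1)^\epsilon\}$ and $R'\cup\{n^\epsilon\}$. Otherwise both contain $(n-2)^{-\epsilon}$. So $\F_2$ is intersecting. Finally, let $R\in\mathcal B_+\cap\mathcal B_-$ and let $A\in\mathcal D$ contain $n^\epsilon$. Then $A$ meets $R\cup\{n^{-\epsilon}\}$, and hence $\pi(A)$ meets $R$. So $\F_3$ is intersecting.

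By induction,
\[
|\F|\leq s(n-1,r)+s(n-2,r-1)+s(n-1,r-1).
\]
When $\F$ is the star at $1^+$, each $\F_i$ is the full star at $1^+$ in its ladder. The right side therefore equals $s(n,r)$.
\end{proof}

\section*{Declaration of AI assistance}
The arguments and the text of this paper were produced by an AI model.

\end{document}
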